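# Planar unclustered graphs with prescribed scale-free degrees and optimal distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recursive models of planar, unclustered, scale-free networks have a degree sequence dictated by their generating rule, and distances that grow at least logarithmically with the order $n$. Here the degree sequence is the input. For power-law sequences with any exponent $\gamma>2$, we show that the edge counts imposed by connectivity and by Euler's formula suffice for a connected planar triangle-free realization. We need only that the degrees 3 and 4 each occur a large enough constant number of times, or that Euler's bound holds with a constant to spare. The construction is deterministic, and its diameter and average distance are both $2\ln\ln n/\ln\frac{\gamma-1}{\gamma-2}+O(1)$. We prove that no graph with the same degrees, planar or not, does better by more than an additive constant.

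## 1 Introduction

Since the work of Watts and Strogatz [1] and of Barabási and Albert [2], short distances and power-law degrees have been the first requirements on a network model. Some systems, such as electronic circuits, are also nearly planar and contain few triangles. For them, Miralles, Chen, Zhang and Comellas [3] proposed the deterministic graphs $M_d(t)$. These are planar and have clustering zero, average degree tending to 3, and diameter $2t+1$, which is logarithmic in the order. Their degree exponent is $\gamma=2+\ln2/\ln d$, with $d\ge2$ an integer. (The exponent quoted in [3] is the cumulative one, $\gamma-1$.) Other planar unclustered models are found among the $(u,v)$-flowers [4] and the polygon-splitting networks [5]. In all of them the degrees are a by-product of the growth rule.

Prescribed degrees have been studied in graph theory. Let a sequence of $n$ positive integers have sum $\Sigma$ and $n_k$ entries equal to $k$. Bar-Noy et al. [6] proved that a graphic sequence with $\Sigma\le4n-2n_1-4$ has a planar realization. Zhang and Tian [7] reached $4n-2n_1$, with an explicit list of exceptions, and showed that the general problem is NP-complete. These theorems allow triangles and give no bound on distances. Grünbaum's version of Eberhard's theorem [8] yields, by duality, triangle-free planar graphs, but the number of vertices of degree 4 cannot be chosen.

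Distances were considered by Cohen and Havlin [9], who placed the vertices in layers by decreasing degree. In a continuum approximation they found that the least possible distance has order $\ln\ln n$, and the ratio $(\gamma-1)/(\gamma-2)$ appears in their recursion. They estimate the distance from the largest hub, which fixes the distance between two vertices only up to a factor 2, and they impose neither planarity nor zero clustering.

In this paper we obtain exact degrees, planarity, zero clustering and optimal distances in the same graph. Let $D=(d_1,\dots,d_n)$ be a sequence of positive integers with even sum $\Sigma$, and let $N(k)$ be the number of entries that are at least $k$. For $\gamma>2$ and $K\ge1$, we call $D$ *$(\gamma,K)$-scale-free* if, for real $k$,

$$N(k)\le Knk^{1-\gamma}\quad(k\ge1),\tag{1a}$$

$$N(k)\ge K^{-1}nk^{1-\gamma}\quad(1\le k\le n^{1/K}).\tag{1b}$$

This allows gaps in the degree spectrum and a cutoff at a power of $n$. We write

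$$\beta=\frac{\gamma-1}{\gamma-2},\qquad \rho=\frac{\ln\ln n}{\ln\beta}.$$

**Theorem.** *For all $\gamma>2$ and $K\ge1$ there is a constant $C$ such that the following hold for every $(\gamma,K)$-scale-free sequence $D$ with $n\ge C$.*

1. *If $D$ is the degree sequence of a connected planar triangle-free graph, then*
$$2n-2\le\Sigma\le4n-2n_1-8.\tag{2}$$

2. *Conversely, assume (2) and at least one of the conditions*
$$\text{(A)}\ \ n_3\ge C\text{ and }n_4\ge C,\qquad\qquad\text{(B)}\ \ \Sigma\le4n-2n_1-C.$$
*Then $D$ is the degree sequence of a connected planar triangle-free graph $G(D)$ of diameter at most $2\rho+C$.*

3. *Every connected graph with degree sequence $D$ has average distance at least $2\rho-C$.*

Inequality (2) forces the minimum degree to be at most 3. So if each fixed degree from the minimum onwards occurs with positive frequency, (A) is automatic for large $n$, and (2) is an exact criterion.

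Section 2 constructs $G(D)$. Section 3 determines which power laws can occur, shows that neither half of (A) can be dropped, and proves the two distance bounds. Section 4 compares the result with $M_d(t)$.

## 2 Generation of the graphs $G(D)$

All graphs are simple and $n$ is large. Constants, including those in $O(\cdot)$, $\Omega(\cdot)$ and $o(\cdot)$, depend only on $\gamma$ and $K$. By (1a), the $i$th largest entry is at most $(Kn/i)^{1/(\gamma-1)}$. Summing over $i$, we get

$$\text{the sum of any }s\text{ entries is at most }K_1n(s/n)^{1/\beta},\qquad K_1=\beta K^{1/(\gamma-1)}.\tag{3}$$

By (1b), $\Omega(n)$ entries are at least 9, and by (1a) at least half of them are below a constant. We can therefore fix a degree $b$ with

$$9\le b=O(1),\qquad n_b=\Omega(n).$$

We first grow a shallow backbone from vertices of large degree. We then attach modules that carry the other degrees, using vertices of degree $b$ as auxiliary material. Vertices of one low degree $\ell\in\{2,3\}$ are created freely, and Euler's formula shows at the end that there are not too many of them.

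*Elementary operations.–* A *quadrangulation* is a plane graph whose faces are all bounded by 4-cycles. It is connected and bipartite. For any graph put

$$\kappa(G)=\sum_v(4-\deg v).$$

Euler's formula gives $\kappa=8$ for a quadrangulation. A *diagonal* is a pair of opposite corners of a face. The following operations turn quadrangulations into quadrangulations. Local expansions of this kind are standard [10].

- **Sum.** Choose a diagonal in each of two quadrangulations. Draw the second, with its chosen face outermost, inside the chosen face of the first, and identify the two diagonals. Degrees add at the two identified vertices, which are opposite in both new faces. They are not adjacent, so no multiple edge arises.

- **2-fill of size $j$.** In a face with diagonal $a,c$, insert vertices $w_1,\dots,w_j$, each joined to $a$ and $c$. If $w_0,w_{j+1}$ are the other two corners, the new faces are $a\,w_i\,c\,w_{i+1}$ for $0\le i\le j$.

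- **3-fill of size $j$.** Let $apqa'$ and $pqcc'$ be the two faces at an edge $pq$. We call the path $apqc$ a *zigzag* with *middle edge* $pq$. Subdivide this edge into a path $p=z_1,z_2,\dots,z_{2j+2}=q$. Join the new vertices of odd index to $a$, and those of even index to $c$. The new faces are $az_{2j+1}qa'$, $pz_2cc'$ and $g_2,\dots,g_{2j+1}$. Here $g_i$ has the corners $z_{i-1},z_i,z_{i+1}$, together with $a$ if $i$ is even and $c$ if $i$ is odd.

An $\ell$-fill of size $j$ raises the degrees of $a$ and $c$ by $j$. It changes no other degree, and all its new vertices have degree $\ell$.

*Sites and expansions.–* A *2-site* is a diagonal $a,c$ whose vertices have degree 2, taken with its face. A *3-site* is a zigzag $apqc$ whose four vertices have degree 3, taken with its two faces. In both cases $a,c$ are the *ends*. The 4-cycle has a 2-site and the cube has a 3-site.

To *expand* an $\ell$-site to degree $k\ge4$, apply the $\ell$-fill of size $k-\ell$. Both ends get degree $k$, and we obtain

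$$\lfloor k/2\rfloor-1\tag{4}$$

new $\ell$-sites. For $\ell=2$ they are $w_1,w_2$; $w_3,w_4$; and so on. For $\ell=3$ they are $z_1z_2z_3z_4$ with faces $g_2,g_3$; $z_5z_6z_7z_8$ with faces $g_6,g_7$; and so on.

The new sites have disjoint vertex sets and distinct faces. Everything we do at a site alters only its own faces and the degrees of its own vertices. It subdivides no earlier edge except the middle edge of that site. Hence different sites never interfere.

*Raising one degree.–* For each $\ell$ we build a quadrangulation $R$ of bounded order with three properties:

- it has a diagonal $x,y$ with both degrees equal to $b-\ell$;
- two other vertices have degree $b$, and the rest have degree $\ell$;
- in a second face, $x$ is opposite a vertex of degree $\ell$.

For $\ell=2$, expand a site of the 4-cycle to degree $b-2$, and then expand the site $w_1,w_2$ to degree $b$. Take $x=a$ and $y=c$, which are opposite in the untouched face of the 4-cycle. The second expansion puts $a$ opposite a new vertex of degree 2.

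For $\ell=3$, expand a site of the cube to degree $b-3$. This gives $z_1,\dots,z_{2b-10}$, where $2b-10\ge8$. Sum a second cube onto the diagonal $c,z_5$ of $g_5$, so that $\deg c=b$ and $\deg z_5=6$. Then apply a 3-fill of size $b-6$ to the zigzag $z_2z_3z_4z_5$, whose faces are $g_3,g_4$. Now $\deg z_5=b$ and $\deg z_2=\deg a=b-3$. Take $x=a$ and $y=z_2$ in $g_2$. In $g_6$, the vertex $a$ is opposite $z_6$, which has degree 3.

Suppose that a vertex $u$ is opposite a vertex $w$ of degree $\ell$. Sum $R$ onto this diagonal with $x=u$ and $y=w$. The degree of $u$ grows by $b-\ell$, three vertices of degree $b$ appear, and $u$ is again opposite a vertex of degree $\ell$. Put

$$m=2(b-\ell).$$

By repeating the step we can *raise* $u$ by any multiple $im$, at the cost of $6i$ vertices of degree $b$. Every copy of $R$ contains $u$, so all new vertices lie within distance $O(1)$ of $u$.

*Planting a quadrangulation.–* Let $H$ be a quadrangulation with a diagonal whose two vertices have degree 3. We *plant* $H$ at a site as follows.

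At a 2-site, sum $H$ onto the site, and apply a 2-fill of size $b-5$ between the two ends in one of the new faces. At a 3-site $apqc$, build $R$ with $H$ in place of the second cube, and sum it along $x,y$ onto the diagonal $a,q$.

In both cases the other vertices of $H$ keep their degrees. The remaining vertices involved have degree $\ell$, except for two (if $\ell=2$) or four (if $\ell=3$) of degree $b$.

*Modules.–* A *module* carrying a list of degrees is a sequence of elementary operations at an $\ell$-site with the following outcome. The degrees of the vertices of the site and of the new vertices are the entries of the list, together with some copies of $\ell$. We use five types.

**(M1)** *The list $k_1,k_1,\dots,k_r,k_r$ with all $k_i\ge4$.* Expand the site to degree $k_1$, one of the new sites to degree $k_2$, and so on.

**(M2)** *For $\ell=3$, the same list together with $1+\sum_i(k_i-4)$ twos, provided that all $k_i\ge5$ or $r=1$.* Apply a 2-fill of size $k_1-3$ to the diagonal $a,q$. If $k_1\ge5$, this creates a 2-site, from which we continue as in (M1). Each further expansion removes two twos and creates $k_i-2$.

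**(M3)** *Two entries $k\ge k'\ge\ell$ with $k\equiv k'\pmod m$, and $6(k-k')/m$ entries $b$.* If $\ell=3$, expand the site to degree $k'$, or do nothing if $k'=3$. Then $a$ is opposite a vertex of degree 3, and we raise it by $k-k'$. If $\ell=2$, first raise $a$ by $k-k'$. Then apply a 2-fill of size $k'-2$ to $a$ and the vertex of degree 2 now opposite it.

**(M4)** *One entry $k\ge5$, an even number $O(k)$ of entries $b$, and $O(1)$ threes and fours.* Choose $r\equiv k\pmod m$ with $5\le r<5+m$. Take the $3\times(r-1)$ grid with rows $(e_i)$, $(f_i)$, $(e_i')$. Join a new vertex $h$ in its outer face to $e_i$ and $e_i'$ for all odd $i$. If $r$ is odd, add one more vertex, joined to $e_{r-1}$, $e'_{r-1}$ and $h$. This is a quadrangulation in which $h$ has degree $r$ and all other degrees are 3 or 4.

Plant it along the diagonal $e_1,e_1'$ of the face $he_1f_1e_1'$. If $\ell=3$, then $h$ is opposite $e_2$, which has degree 3. If $\ell=2$, make the fill in the new face that contains $h$, so that $h$ is opposite a vertex of degree 2. Finally raise $h$ by $k-r$.

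**(M5)** *Three fours, six threes, and two or four entries $b$.* Plant the Herschel graph. It is a quadrangulation whose colour classes have degrees $(3,3,3,3,3,3)$ and $(3,3,4,4,4)$, so every face has a suitable diagonal.

We shall use (M1) and (M2) only with $r=O(1)$. Then every vertex of every module is within distance $O(1)$ of a vertex of its site.

*Parameters.–* Until the last paragraph of this section we assume $n_1=0$. We fix one of the conditions (A), (B) that holds. Put $X=\sum_{d_i\ge4}(d_i-4)$ and

$$\kappa=4n-\Sigma=2n_2+n_3-X.\tag{5}$$

The number $\kappa$ is even and at least 8. In case (B) it is at least $C$.

Let $\delta_0=8^{1-\gamma}/(4K)$. If $n_3<\delta_0n$, take $\ell=2$ and $\delta=\delta_0$. Otherwise take $\ell=3$, and use (3) to choose a constant $\delta\in(0,\delta_0]$ such that any $2\delta n$ or fewer entries have sum at most $\delta_0n/2$. Set

$$S=\lfloor\delta n\rfloor,\qquad L=\lceil n/S\rceil,\qquad k_*=\lceil K/\delta\rceil.$$

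Let $\kappa_0=8$ in case (A), and $\kappa_0=8+8m^2+2k_*$ in case (B). The numbers $L,k_*,\kappa_0$ are bounded independently of $C$, so we may assume $\kappa_0\le\kappa$.

*Degrees of odd multiplicity.–* We begin by assigning a few entries to modules, so that the others can be grouped in equal pairs. Set aside one entry $k$ whenever $n_k$ is odd, for all $k\ge5$ in case (A), and for all $k>\ell$ in case (B). These entries are distinct and $\Sigma\le4n$, so there are at most $\sqrt{8n}$ of them. By (3) their sum is $o(n)$. As long as two of them are congruent modulo $m$, assign them to a module (M3). At most $m$ are left over.

In case (A), give each leftover entry a module (M4). If the number of unused fours is then odd, add one module (M5). This takes $O(1)$ threes and fours, which (A) provides.

In case (B), pair each leftover entry with an extra copy of $\ell$. The exception is that, when $\ell=2$, the odd leftover entries are paired with each other. Their number is even because $\Sigma$ and $m$ are even. In each pair, lower the larger entry by the least amount that makes the two congruent modulo $m$, and assign the pair to a module (M3). The total amount lowered is less than $m^2$, and each amount is even when $\ell=2$. It will be restored below.

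These modules use an even number, $o(n)$, of auxiliary entries $b$, and so many are available. Among the unused entries, every value $k\ge4$ now has even multiplicity. When $\ell=2$ the same holds for the value 3. In case (B) this is by our choice. In case (A) it holds because $\Sigma$ is even and, by the handshake lemma, the list of any module at a 2-site has even sum.

Group the unused entries that are at least 4 in equal pairs, with values $k_1\ge k_2\ge\cdots$. Let $\eta=\min\{1/K,1/(3\gamma-3)\}$. For $4\le k\le n^\eta$, at least $nk^{1-\gamma}/(4K)$ pairs have value at least $k$. Indeed, if $k\le b$ we have removed $o(n)$ of the $N(k)=\Omega(n)$ relevant entries. If $k>b$ we have removed at most $\sqrt{8n}$ out of $N(k)\ge n^{2/3}/K$. It follows that

$$k_s\ge\min\left\{n^\eta,\Big(\frac n{4Ks}\Big)^{1/(\gamma-1)}\right\}\ge8\qquad(1\le s\le S).\tag{6}$$

Also $N(k_S)\ge2S\ge\delta n$, so (1a) gives $k_S\le k_*$.

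*Iterative construction of the backbone.–* Start with one site of the 4-cycle if $\ell=2$, or of the cube if $\ell=3$. For $s=1,\dots,S$, expand the oldest unused site to degree $k_s$. This is the largest-first layering of [9], applied to sites. By (4) and (6), each step uses one site and creates at least three. More than $2S$ sites therefore remain free.

*Attaching the modules.–* If $\ell=2$, distribute the pairs $k_s$ with $s>S$ among modules (M1), $L$ at a time. Give each pair of unused threes a module (M3), which needs no entry $b$.

If $\ell=3$, we must also create twos. Put

$$\nu=\max\{0,(X+\kappa_0-n_3)/2\}=\max\{0,n_2-(\kappa-\kappa_0)/2\}.$$

This is an integer between 0 and $n_2$. By the choice of $\delta$,

$$\sum_{s>S}(k_s-4)\ge\tfrac12\big(X-\delta_0n/2-o(n)\big).$$

The left side is nonnegative and $n_3\ge\delta_0n$, so it is at least $\nu$.

Feed the pairs with $s>S$ and $k_s\ge5$, one by one, into modules (M2), opening a new module after every $L$ pairs. Stop when the pairs run out or the next one would bring the number of twos above $\nu$. Each pair adds $k_s-4$ or $k_s-3$ twos, so we fall short of $\nu$ by less than $k_*$.

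In case (A), make up the shortfall with modules (M2) carrying $4,4,2$. There are enough fours, because the backbone uses none. In case (B), we make it up below by subdividing edges. In both cases the remaining pairs go into modules (M1), $L$ at a time.

The chains (M1) and (M2) number at most $n/(2L)+O(1)\le S/2+O(1)$. When $\ell=2$ there are at most $S$ pairs of threes. There are $O(\sqrt n)$ other modules. So each module can be built at its own free site, and the result is a quadrangulation $Q$.

In case (A) put $G_0=Q$. In case (B), obtain $G_0$ from $Q$ by the following $O(1)$ corrections.

- If $\ell=2$, restore the lowered degrees by attaching 4-cycles at the vertices concerned. Each adds 2 to the degree and 4 to $\kappa(G)$.
- If $\ell=3$, restore each unit of degree with a new cube. Subdivide one edge of the cube, and join the subdividing vertex to the vertex concerned. This adds 8 to $\kappa(G)$.
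- If $\ell=3$, subdivide fewer than $k_*$ edges to reach exactly $\nu$ twos. Each subdivision adds 2 to $\kappa(G)$.

In every case $G_0$ is connected, planar and triangle-free, with $\kappa(G_0)\le\kappa_0\le\kappa$. It has no leaves, and it has exactly $n_k$ vertices of degree $k$ for each $k\ge4$.

*Completing the low degrees.–* We apply identity (5) to $G_0$. If $\ell=2$, then $G_0$ has $n_3$ threes, and its number of twos is

$$\big(\kappa(G_0)+X-n_3\big)/2\le n_2.$$

If $\ell=3$, it has $\nu\le n_2$ twos, and its number of threes is

$$\kappa(G_0)+X-2\nu\le n_3.$$

So only twos and threes are missing. The number of missing threes is even, because both degree sums are even.

Since $Q$ has at least $2S$ vertices, $G_0$ still has a face bounded by a 4-cycle. Subdividing two opposite sides of such a face and joining the new vertices adds two threes. It leaves two such faces and creates no triangle. After at most three of these steps, the number of missing threes is a multiple of 8.

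Let $o$ be an end of the initial site, and take a breadth-first spanning tree rooted at $o$. A quadrangulation on $v$ vertices has $2v-4$ edges, and none of our changes reduces the number of independent cycles. Hence at least $2S-3$ edges lie outside the tree.

Into these edges we insert, in series, pieces of two kinds. One is a vertex of degree 2. The other is a cube with one edge deleted, entered and left at the ends of that edge, and it contributes eight threes. As $S=\Omega(n)$, we can supply all the missing vertices with $O(1)$ pieces per edge. The result is connected, planar and triangle-free, and has degree sequence $D$. This is $G(D)$.

*Vertices of degree one.–* Now let $n_1$ be arbitrary, and put $\sigma=4n-2n_1-\Sigma$. Delete the ones from $D$. There remain $n'=N(2)\ge2^{1-\gamma}n/K$ entries, and for them $\sum(4-d_i)=\sigma-n_1$.

Let $\theta=2^{1-\gamma}/(4K)$, and give each remaining entry the lower limit $d_i^-=\max\{2,\lceil\theta d_i\rceil\}\le d_i$. Then

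$$\sum(4-d_i^-)\ge2n'-\theta\Sigma\ge n'.$$

If $d_i^-\le d_i'\le d_i$ for all $i$, the number of entries $d_i'\ge k$ lies between $N(k/\theta)$ and $N(k)$. Every such sequence thus satisfies (1a) and (1b) with a constant $K'=K'(\gamma,K)$. Let $C_0\ge8$ be the constant that the leaf-free construction requires for $(\gamma,K')$. In case (A), protect $C_0$ threes and $C_0$ fours by resetting $d_i^-=d_i$ for them.

Let $j$ be the largest integer with

$$j\le n_1,\qquad j\le\sum(d_i-d_i^-),\qquad j\equiv n_1\pmod2.$$

The sum is positive, so $j\ge0$. Lower the entries by $j$ units in total, within their limits, to get a sequence $D'$ with even sum.

If $j=n_1$, then $\sum(4-d_i')=\sigma$. Otherwise the entries are within one unit, in total, of their limits, and $\sum(4-d_i')\ge n'-3C_0-1\ge C_0$. In both cases the leaf-free construction applies to $D'$, once $C$ is large enough.

The number of edges of $G(D')$ outside a breadth-first tree rooted at $o$ is

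$$\frac{\Sigma-n_1-j}2-(n-n_1)+1=\frac{\Sigma-2n+2}2+\frac{n_1-j}2\ge\frac{n_1-j}2,$$

by (2). Delete $(n_1-j)/2$ of these edges, and attach a new leaf at both ends of each. Then attach $j$ more leaves to restore the lowered entries. This gives $G(D)$ in general.

## 3 Topological properties of $G(D)$

*Degree distribution.–* We first prove part 1 of the theorem. Connectivity gives $\Sigma\ge2n-2$. Deleting the leaves yields a planar triangle-free graph with $n-n_1\ge3$ vertices and $\Sigma/2-n_1$ edges. By Euler's formula, $\Sigma/2-n_1\le2(n-n_1)-4$, which is the upper bound in (2).

We can now say exactly which power laws occur.

**Corollary.** *Let $P$ be a probability distribution on the positive integers with mean $\mu$ and $\sum_{j\ge k}P(j)=\Theta(k^{1-\gamma})$, where $\gamma>2$. There are connected planar triangle-free graphs whose degree distribution tends to $P$ and whose average degree tends to $\mu$ if and only if*

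$$2\le\mu\le4-2P(1).\tag{7}$$

*In that case they can be chosen with diameter and average distance $2\rho+O(1)$.*

Necessity follows by dividing (2) by $n$. For sufficiency, take the sequence with $N(k)=\lfloor n\sum_{j\ge k}P(j)\rfloor$ for integers $k\ge1$. It satisfies (1a) and (1b) with $K$ independent of $n$, and $\Sigma=(\mu+o(1))n$. Appending a three increases both $\Sigma-2n$ and $4n-2n_1-\Sigma$ by one. So $o(n)$ additional threes give an even sum, (2) and (B), and the theorem applies.

Every pair of an exponent $\gamma>2$ and an average degree $\mu\in[2,4]$ occurs. It suffices to put a small mass on a power-law tail starting at degree 5. The rest goes on the degrees 1 and 2 if $\mu=2$, and on the degrees 2 and 4 otherwise. The Barabási–Albert law $P(k)=12/(k(k+1)(k+2))$, $k\ge2$, is an example with equality on the right of (7).

Neither half of (A) can be dropped, because of divisibility obstructions of a classical kind [8]. Start with a scale-free list of multiples of 6, and append only twos, or only threes, until $\Sigma=4n-8$. Appending fours preserves this equality, and a connected planar triangle-free realization must then be a quadrangulation.

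- In the list with twos, append any number of fours that makes $n$ odd. All degrees are even, so the faces could be coloured black and white with each edge on exactly one black face. Then 4 would divide $2n-4$, which is false.
- In the list with threes, append a single four. The two colour classes of vertices would have equal degree sums, yet exactly one of these sums would be divisible by 3.

*Diameter.–* Give the initial site generation 0. Give the sites created by expanding a site of generation $h$ the generation $h+1$. Let $s_h$ be the number of backbone sites of generation at most $h$, and let $h^*$ be the least $h$ with $s_h>S$. Since the oldest sites are expanded first, no site has generation above $h^*+1$.

For $h<h^*$, the first $s_h$ sites are expanded to the degrees $k_1,\dots,k_{s_h}$. By (4) and (6),

$$s_{h+1}\ge s_hk_{s_h}/4\ge2s_h.$$

Put $y_h=\ln(n/s_h)$. For $h<h^*$ we have $0<y_h\le\ln n$ and $y_{h+1}\le y_h-\ln2$. Moreover, (6) gives

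$$y_{h+1}\le\max\{y_h-\eta\ln n,\ y_h/\beta\}+\ln(16K).$$

The first term can be the maximum only $O(1)$ times, because each such step lowers $y_h$ by at least $\frac\eta2\ln n$. Let $y_\infty=\beta\ln(16K)/(\beta-1)$. At every other step,

$$y_{h+1}-y_\infty\le(y_h-y_\infty)/\beta.$$

Since $\beta^\rho=\ln n$, after $\rho+O(1)$ steps either $h^*$ has been reached or $y_h\le y_\infty+1$. In the second case only $O(1)$ further decrements of $\ln2$ are possible. Therefore

$$h^*\le\rho+O(1).$$

In an expansion, each vertex $w_i$ or $z_i$ is adjacent to an end of the expanded site. These ends belong to no later site, so the edges in question survive in $Q$. The initial 4-cycle, or the initial cube less one edge, survives too. By induction, every backbone vertex is within distance $h^*+O(1)$ of $o$.

The modules add $O(1)$ to this bound. So do the $O(1)$ corrections and subdivisions that follow. The inserted pieces and the leaves respect a breadth-first tree, and they also add $O(1)$. Thus every vertex of $G(D)$ is within distance $\rho+O(1)$ of $o$, and the diameter is at most $2\rho+O(1)$. This completes part 2.

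*Average distance.–* Let $G$ be any connected graph whose degrees satisfy (1a). We count paths under doubly exponential degree bounds. Such truncations are used for random graphs in [11], but here no randomness in $G$ is available.

By (3), a set of $xn$ vertices together with its neighbours has at most $(K_1+1)x^{1/\beta}n$ elements. As $\beta>1$, we can fix a constant $K_2$ with

$$K+(K_1+1)K_2^{1/\beta}\le K_2.$$

We can also fix an integer $\tau_0\ge1$ such that $2\tau\beta^{1-\tau}/(\beta-1)\le1/2$ for all $\tau\ge\tau_0$.

Take an integer $\tau$ with $\tau_0\le\tau\le\lfloor\rho\rfloor$, and put $r=\lfloor\rho\rfloor-\tau$. For $0\le j\le r$, let $T_j$ be the set of vertices of degree greater than

$$\Delta_j=\exp(\tau\beta^j).$$

By (1a), $|T_j|\le Kn/\Delta_j$.

Let $U_r=T_r$. For $j<r$, let $U_j$ consist of $T_j$, $U_{j+1}$ and the neighbours of $U_{j+1}$. Since $\Delta_{j+1}^{1/\beta}=\Delta_j$, downward induction gives

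$$\frac{|U_j|}n\le\frac K{\Delta_j}+(K_1+1)\frac{K_2^{1/\beta}}{\Delta_j}\le\frac{K_2}{\Delta_j}.$$

In particular $|U_0|\le K_2e^{-\tau}n$. For every $j\le r$, the set $U_0$ contains all vertices within distance $j$ of $T_j$.

Suppose that $u,v\notin U_0$ are at distance $\lambda\le2r$. On a shortest path $u=u_0,\dots,u_\lambda=v$ we then have

$$\deg u_i\le\Delta_{\min\{i,\lambda-i\}}.$$

For given $u$ and $\lambda$, the number of paths obeying these bounds is at most

$$(\Delta_0\cdots\Delta_r)^2\le\exp\frac{2\tau\beta^{r+1}}{\beta-1}\le n^{2\tau\beta^{1-\tau}/(\beta-1)}\le\sqrt n.$$

Now choose $u$ and $v$ independently and uniformly, and let $Y=\max\{0,2\lfloor\rho\rfloor-\operatorname{dist}(u,v)\}$. We have shown that

$$\Pr(Y\ge2\tau)\le2K_2e^{-\tau}+\frac{2\rho+1}{\sqrt n}.$$

Consequently

$$\mathbb E\,Y\le2\tau_0+2\sum_{\tau=\tau_0}^{\lfloor\rho\rfloor}\Pr(Y\ge2\tau)=O(1).$$

The mean of $\operatorname{dist}(u,v)$ is therefore at least $2\rho-O(1)$, and discarding the pairs $u=v$ only increases it. This proves part 3.

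The average distance never exceeds the diameter, so for $G(D)$ both quantities equal

$$\frac{2\ln\ln n}{\ln\frac{\gamma-1}{\gamma-2}}+O(1).$$

## 4 Conclusion

For connected networks, planarity and zero clustering restrict a power-law degree distribution only through inequality (7). Under (A) or (B), they restrict the exact degree sequence only through (2). They raise the least possible diameter and average distance by at most a constant.

The graphs $M_d(t)$ give a direct comparison. For fixed $d\ge2$, their degree sequences are scale-free with $\beta=\log_2(2d)$. They have no leaves and their average degree tends to 3, so (B) holds for large $t$. Hence there is a planar unclustered graph with exactly the degrees of $M_d(t)$ and with diameter

$$\frac{2\ln t}{\ln\log_2(2d)}+O(1)$$

in place of $2t+1$. This value is optimal up to the additive constant.

The graphs $G(D)$ are hierarchical and modular but, unlike $M_d(t)$, not exactly self-similar, and we have not computed their degree correlations. The constant $C$ has not been optimized. Among large scale-free sequences, realizability remains undecided only for those that lie within a constant of Euler's bound and also have a bounded number of threes or of fours. The examples in Section 3 show that arithmetic conditions enter there.
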